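\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\M}{\mathbb M^2}
\newcommand{\R}{\mathbb R}
\newcommand{\NN}{\mathcal N}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}

\title[An $h$-Principle for Lines of Curvature]{An $h$-Principle for Lines of Principal Curvature and their Bifurcations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small {\sc Abstract.-} Away from umbilic points, the principal foliations of closed surfaces in $\R^3$ and their bifurcations obey no geometric constraint. Every smooth family of pairs of transversal foliations which is principal near its singular set is exactly the family of principal foliations of suitable immersions, or embeddings. The result is relative and holds with any number of parameters. Small deformations of the foliations are produced by $C^\infty$-small deformations of the surface, with no genericity assumption. As consequences, the Smale--Hirsch classification of immersions survives when the lines of curvature are prescribed, and an ellipsoid can be turned inside out without changing its principal configuration.}

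\vskip .4cm

\section{Introduction}

Throughout, $\M$ is a closed oriented surface and all maps are of class $C^\infty$. An immersion $\alpha:\M\to\R^3$ has a positive unit normal $N_\alpha$ and two {\it fundamental forms} $I_\alpha$ and $II_\alpha=-\langle DN_\alpha,D\alpha\rangle$. In a chart their coefficients are written $E,F,G$ and $e,f,g$, and we put $W=\sqrt{EG-F^2}$. The eigenvalues $k_1\le k_2$ of $II_\alpha$ relative to $I_\alpha$ coincide on the {\it umbilic set} $\mathcal U_\alpha$. Elsewhere their eigenspaces are the {\it principal line fields} $\LL_{1,\alpha},\LL_{2,\alpha}$. The umbilic set and the two foliations tangent to these fields make up the {\it principal configuration} of $\alpha$.

Let $P$ be a manifold without boundary, possibly a point. A {\it family} is a map $\alpha:P\times\M\to\R^3$ such that each $\alpha_p=\alpha(p,\cdot)$ is an immersion. A {\it net} on an open subset of $P\times\M$ is an ordered pair $\NN=(\LL_1,\LL_2)$ of everywhere transversal line fields tangent to the surfaces $\{p\}\times\M$. Off its umbilic set a family has a {\it principal net} $\NN_\alpha=(\LL_{1,\alpha},\LL_{2,\alpha})$.

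The global theory of principal configurations began with the stability and approximation theorems of Guti\'errez and Sotomayor \cite{GS1,GS2}. Guti\'errez, Sotomayor and Garcia \cite{GSG} described the codimension one umbilic bifurcations $D^1_2$ and $D^1_{2,3}$ and the principal cycles born from their loops. They left aside non-trivial recurrences, whose classification they considered remote. This theory is modelled on that of vector fields \cite{So}, but it has had to be built one phenomenon at a time; see the survey \cite{SG}. The reason is that a net depends on two functions and a surface on only one. It was therefore unclear which nets, and which deformations of nets, come from surfaces.

Some cases of this inverse problem have been studied. Surfaces having a given closed curve as a principal cycle are constructed in \cite{GMS}. Garcia and Sotomayor \cite{GaS} found tori on which both principal foliations are dense. Ghomi and Kossowski \cite{GK} prescribed the homotopy class of the principal directions on hypersurfaces with boundary.

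This paper solves the problem away from the umbilic points, for any number of parameters. There are two main results.
\begin{itemize}
\item[$a$)] Every small deformation of $\NN_\alpha$, supported away from the umbilics, is the principal net of a family $C^\infty$-close to $\alpha$ (Theorem \ref{th:open}). This holds for every $\alpha$, even for a torus of revolution.
\item[$b$)] Every net which agrees with $\NN_\alpha$ near a closed set $A$ is, off $A$, the principal net of a family which agrees with $\alpha$ near $A$ and is homotopic to $\alpha$. If $\alpha$ consists of embeddings, so does the new family (Theorem \ref{th:h}).
\end{itemize}
The second statement is a parametric and relative $h$-principle in the sense of Gromov \cite{Gr}. In both, the nets are realized exactly, not approximately or up to topological equivalence. Thus the non-local bifurcation theory of lines of curvature is that of pairs of transversal foliations.

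Several ideas in the proofs have precedents. That an oscillating normal deformation moves the principal lines at second order was used on the Clifford torus in \cite{GaS}. The iteration in subsection \ref{ss:small} descends from those of Nash \cite{Na} and K\"all\'en \cite{Ka}. A smooth iteration of the same design, with waves that nearly solve the linearized equation and with accuracy increasing along the process, is used in \cite{OA} for isometric immersions into $\R^4$. Doubly periodic functions whose trace-free Hessian has no zeros underlie the smooth counterexamples to the Carath\'eodory conjecture announced by Alp\"oge, who credits J.-P. Smith, and simplified by Ando and Umehara \cite{AU}. In \cite{AU} the trace-free Hessian avoids a half-line, and a condition of this kind is used in subsection \ref{ss:umb}. None of these results is needed in the proofs.

Section \ref{sec:local} contains three local constructions, and Section \ref{sec:global} assembles them. Section \ref{sec:impl} draws consequences for recurrences, for deformations without bifurcation and for the stability of one-parameter families.

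\section{Local Deformations of Principal Nets}\label{sec:local}

\subsection{Preliminaries}

Norms $\|\cdot\|_j$ are $C^j$ norms and include derivatives with respect to the parameters. Convergence in $C^\infty$ is understood on compact sets.

A {\it box} for a net is a compact region with coordinates $(p,u,v)\in B\times[0,1]^2$, where $B$ is a closed ball in $P$, in which $\LL_1$ and $\LL_2$ are spanned by $\partial_u$ and $\partial_v$. Every point is interior to a box, and nearby nets have nearby boxes. The coordinate lines of an umbilic-free immersion $x(u,v)$ are its lines of curvature if and only if
\begin{equation}\label{eq:phi}
\Phi(x):=\big(\langle x_u,x_v\rangle,\ \det(x_u,x_v,x_{uv})\big)=(F,Wf)
\end{equation}
vanishes.

\begin{definition}\label{df:att}
A net $\NN$ on an open set $O\subset P\times\M$ is {\it attainable} from a family $\alpha$ if for every $\eps>0$ there is a family $\beta_p=\gamma_p\circ\varphi_p$ such that:
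\begin{itemize}
\item[i)] $\beta$ has no umbilics in $O$, and $\NN_\beta=\NN$ there;
\item[ii)] $\gamma-\alpha$ has compact support in $O$, and $\|\gamma-\alpha\|_1<\eps$;
\item[iii)] $\varphi$ is a family of diffeomorphisms of $\M$, joined to the identity by an isotopy with compact support in $O$.
\end{itemize}
\end{definition}

For small $\eps$ such a $\beta$ is joined to $\alpha$ through families of immersions, and through families of embeddings if $\alpha$ is one. If $\NN$ is attainable from $\alpha$, and $\NN'$ is attainable from every family with net $\NN$ on $O$, then $\NN'$ is attainable from $\alpha$.

\subsection{Correction of Small Errors}\label{ss:small}

\begin{proposition}\label{pr:small}
Let $\Omega\subset\R^m\times\R^2$ be open and $K\subset\Omega$ compact. Let $x_0:\Omega\to\R^3$ be a family of umbilic-free immersions with $\Phi(x_0)=0$. Suppose that $x_n\to x_0$ in $C^\infty$ and that $\supp\Phi(x_n)\subset K$. Then for large $n$ there are maps $w_n$, supported in a fixed compact subset of $\Omega$, such that $w_n\to0$ in $C^\infty$ and $\Phi(x_n+w_n)=0$.
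\end{proposition}

Let $K_t$ be the closed $t$-neighborhood of $K$. Fix $t_0$ with $K_{2t_0}\subset\Omega$ and take norms on $K_{2t_0}$. In this subsection $N=x_u\wedge x_v/W$, $k_1=e/E$ and $k_2=g/G$. Fix $d_0>0$ so that $W$ and $|k_1-k_2|$ are bounded away from zero for $\|x-x_0\|_2\le3d_0$. Let $x_*$ be any of the $x_n$ with $\|x_n-x_0\|_2\le d_0$. Consider the conditions
\begin{equation}\tag{$H_{q,\lambda}$}
\|w\|_{q+3}\le\lambda^{10q},\qquad \|\Phi(x_*+w)\|_0\le\lambda^{-q}.
\end{equation}

\begin{lemma}\label{lm:step}
For every integer $q\ge100$ there is $\lambda(q)$, independent of the choice of $x_*$, with the following property. Let $\lambda\ge\lambda(q)$ and $t\le t_0$. Let $w$ be supported in $K_t$ and satisfy $\|w\|_3\le d_0$ and $(H_{q,\lambda})$. Then there is $w'$, supported in $K_{t+1/\lambda}$, which satisfies $(H_{q,\lambda'})$ and $(H_{q+1,\lambda'})$ with $\lambda'=\lambda^{6/5}$, and
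$$\|w'-w\|_k\le1/\lambda\qquad\text{for } k\le q/25 .$$
\end{lemma}

\begin{proof}
Put
$$\Lambda=\lambda^{11},\qquad \omega=\lambda^{12},\qquad \rho=\Lambda/\omega=1/\lambda,\qquad \eps=\lambda^{1-q}.$$
Constants may depend on $q$, on the order of differentiation and on the $C^\infty$ bounds of the sequence $x_n$, but not on $\lambda$, $w$ or $n$. Write $h\in S(a)$ if $\|h\|_j\le C_j\,a\Lambda^j$ for all $j$. Then $S(a)S(b)\subset S(ab)$, and a derivative sends $S(a)$ into $S(a\Lambda)$.

{\it Step 1. Smoothing.} Take a kernel supported in the unit ball, with integral one and vanishing moments of orders $1,\dots,q$. Let $\bar w$ be the convolution of $w$ with this kernel at scale $1/\Lambda$. Then
\begin{equation}\label{eq:moll}
\|\bar w-w\|_{3+j}\le C\lambda^{11j-q}\quad(0\le j\le q),\qquad \|\bar w\|_{3+j}\le C_j\Lambda^j\quad(j\ge0).
\end{equation}
Put $x=x_*+\bar w$. Its derivatives of order at most three lie in $S(1)$, and so do the reciprocals of $E,G,W$ and $k_1-k_2$.

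The function $\Phi(x)$ is supported in $K_{t+1/\Lambda}$. It satisfies $\|\Phi(x)\|_0\le C\lambda^{-q}$ and $\|\Phi(x)\|_i\le C_i\Lambda^i$ for all $i$. The interpolation inequality $\|h\|_j\le C\|h\|_0^{1-j/i}\|h\|_i^{j/i}$, with $i=qj$, gives $\Phi(x)\in S(\eps)$. In particular $F,f\in S(\rho)$.

{\it Step 2. Waves.} For an integer vector $\kappa=(r,s)$ put $\theta=\omega(ru+sv)$. A {\it wave} of vector $\kappa$ and size $a$ is a map
$$y=\omega^{-1}(Xx_u+Yx_v)+\omega^{-2}ZN,\qquad X,Y,Z\in e^{i\theta}S(a).$$
A prime will denote differentiation of the factor $e^{i\theta}$ with respect to $\theta$. As $\Phi$ is a cubic polynomial,
$$\Phi(x+y)=\Phi(x)+Ly+Q(y,y)+T(y,y,y),$$
with $L$, $Q$ and $T$ linear, symmetric bilinear and symmetric trilinear.

To compute them, write the three vectors of the determinant in \eqref{eq:phi} as rows, in the frame $(x_u,x_v,N)$. Multiply the last column by $\omega$ and divide the last row by $\omega$. The contribution of $x$ to this matrix is $\operatorname{diag}(1,1,0)+S(\rho)$. That of $y$ is
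\begin{equation}\label{eq:mat}
\begin{pmatrix}
rX'&rY'&eX+rZ'\\
sX'&sY'&gY+sZ'\\
rsX''&rsY''&seX'+rgY'+rsZ''
\end{pmatrix}+e^{i\theta}S(a\rho).
\end{equation}
The second component of $\Phi(x+y)$ is $W$ times the determinant of the sum. The first is the scalar product of the two vectors recorded in the first two rows. Hence $L$, $Q$ and $T$, applied to waves of sizes $a_j$ and phases $\theta_j$, take values in $e^{i\sum\theta_j}S(\prod a_j)$. Their principal parts are read from \eqref{eq:mat}, and the remainders gain a factor $\rho$. In particular
\begin{equation}\label{eq:L}
Ly=\big(sEX'+rGY',\ W(seX'+rgY'+rsZ'')\big)+e^{i\theta}S(a\rho).
\end{equation}
We use two facts, valid when $rs\neq0$.

(A) {\it For $R\in S(a)$ with values in $\mathbb C^2$ there is a wave $y$ of size $a$, supported in $\supp R$, with $Ly-e^{i\theta}R\in e^{i\theta}S(a\rho^q)$.}

Indeed, the principal part of \eqref{eq:L} can be solved for $X$ and $Z$ with $Y=0$. This leaves an error of size $a\rho$, and one repeats the operation $q$ times.

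(B) {\it For real $a\in S(b)$ there is a real map $y$, a sum of two waves of size $b$ and vectors $\pm\kappa$, supported in $\supp a$, such that $\|Ly\|_0\le Cb\rho^q$ and the non-oscillating part of $Q(y,y)$ lies in $a^2V_\kappa+S(b^2\rho)$. Here}
$$V_\kappa=\frac{rs}2\Big[\frac{r^2}E\,(1,Wk_2)+\frac{s^2}G\,(1,Wk_1)\Big].$$

To see this, start with
$$X=\frac rE\,a\sin\theta,\qquad Y=-\frac sG\,a\sin\theta,\qquad Z=(k_1-k_2)\,a\cos\theta .$$
The principal part of \eqref{eq:L} vanishes, and the last column of \eqref{eq:mat} is $(rk_2,-sk_1,0)\,a\sin\theta$. So the principal part of $Q(y,y)$ has the components
$$rs(EX'^2+GY'^2)=rs\Big(\frac{r^2}E+\frac{s^2}G\Big)a^2\cos^2\theta,$$
$$-Wrs\big[X''(eX+rZ')+Y''(gY+sZ')\big]=Wrs\Big(\frac{r^2k_2}E+\frac{s^2k_1}G\Big)a^2\sin^2\theta .$$
Their mean is $a^2V_\kappa$. Now correct $y$ by conjugate waves of size $b\rho$, using (A). This proves (B).

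Since $k_1\ne k_2$, the vectors $V_{(1,1)}$ and $V_{(1,2)}$ form a basis of $\R^2$, and the dual basis lies in $S(1)$. Also $V_{(r,-s)}=-V_{(r,s)}$ and $V_{n\kappa}=n^4V_\kappa$.

{\it Step 3. Cancellation of the error.} Let $\kappa_j$, for $j=1,\dots,4q$, be $3^j$ times the vectors $(1,1),(1,-1),(1,2),(1,-2)$ taken in cyclic order. The absolute values of their first components are all different, and so are those of their second components. Thus a nonzero vector $\pm\kappa_j\pm\kappa_l$ has both components nonzero, and the zero vector occurs only for $j=l$.

Put $R_0=\Phi(x)$. Suppose that $R_i\in S(\eps\rho^i)$ is supported in $K_{t+(i+1)/\Lambda}$, and write $-R_i=c_1V_{(1,1)}+c_2V_{(1,2)}$. Choose $\chi\in S(1)$ equal to one on that set and supported in $K_{t+(i+2)/\Lambda}$. With $b=(\eps\rho^i)^{1/2}$, each $c\in\{c_1,c_2\}$ is a difference of squares:
$$c=a_+^2-a_-^2,\qquad a_\pm=\tfrac12(b\chi\pm c/b)\in S(b).$$
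Apply (B) to the next four vectors $\kappa_j$, with the four corresponding amplitudes $9^{-j}a_\pm$. Let $R_{i+1}$ be $R_i$ plus the four non-oscillating parts of $Q$. Then $R_{i+1}\in S(\eps\rho^{i+1})$.

After $q$ rounds let $y_1$ be the sum of all these maps. Its waves have size $\eps^{1/2}$. Both $Ly_1$ and $R_q$ are $O(\eps^{3/2})$, because $\rho^q\le\eps$. The expression $\Phi(x)+Q(y_1,y_1)-R_q$ is a sum of terms in $e^{i\theta}S(\eps)$ whose vectors have both components nonzero. By (A), there is a real sum $y_2$ of waves of size $\eps$ such that $Ly_2$ cancels these terms up to $O(\eps^2)$. For $y=y_1+y_2$, the remaining quadratic and cubic terms are $O(\eps^{3/2})$. Therefore
\begin{equation}\label{eq:y}
\|\Phi(x+y)\|_0\le C\lambda^{3(1-q)/2},\qquad \|y\|_j\le C_j\lambda^{(1-q)/2+12(j-1)} .
\end{equation}

{\it Step 4. Conclusion.} Put $w'=\bar w+y$. It is supported in $K_{t+(q+1)/\Lambda}\subset K_{t+1/\lambda}$. Let $q'\in\{q,q+1\}$ and let $\lambda$ be large. Since $3(q-1)/2>6(q+1)/5$, the error is at most $(\lambda')^{-q'}$. By \eqref{eq:moll} and \eqref{eq:y},
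$$\|w'\|_{q'+3}\le C\lambda^{11q'}+C\lambda^{(1-q)/2+24+12q'}\le\lambda^{12q'}=(\lambda')^{10q'} .$$
For $3\le k\le q/25$, the exponents $11(k-3)-q$ and $(1-q)/2+12(k-1)$ are less than $-2$. This gives the bound on $\|w'-w\|_k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:small}]
Fix $k\ge4$ and put $q_0=25k$. Take $\lambda_0\ge\lambda(q_0)$ so large that the sequence $\lambda_{i+1}=\lambda_i^{6/5}$ satisfies $\sum1/\lambda_i\le\min(d_0,t_0,1/k)$. For large $n$, the map $w=0$ satisfies $(H_{q_0,\lambda_0})$ with $x_*=x_n$.

Apply Lemma \ref{lm:step} repeatedly. Put $q_{i+1}=q_i+1$ if $\lambda_{i+1}\ge\lambda(q_i+1)$, and $q_{i+1}=q_i$ otherwise. Then $q_i\to\infty$, so the iterates converge in every $C^j$ norm. Their limit $w_n$ is supported in $K_{t_0}$ and satisfies $\Phi(x_n+w_n)=0$ and $\|w_n\|_k\le1/k$. Finally let $k$ grow slowly with $n$.
\end{proof}

\subsection{Large Changes of One Foliation}

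\begin{proposition}\label{pr:large}
Let $\alpha$ have no umbilics in the open set $O$. Let the net $\NN'$ be obtained from $\NN_\alpha$ by changing one of its two line fields on a compact subset of the interior of a box contained in $O$. Then $\NN'$ is attainable from $\alpha$.
\end{proposition}

\begin{proof}
{\it Step 1. Reduction.} The argument is symmetric in $u$ and $v$, so suppose that $\LL_1$ is changed. The new field is transversal to $\partial_v$, hence has an equation $dv=\sigma\,du$, with $\sigma$ compactly supported in the interior of the box. Write $\sigma=\mu_+^2-\mu_-^2$, where $\mu_\pm=(\chi\pm\sigma)/2$ and $\chi$ is a cutoff equal to one on $\supp\sigma$.

Let $V$ be the first integral of $dv=\mu_+^2du$ which equals $v$ on $u=0$. Then $(p,u,V)$ are box coordinates for the intermediate net. In them the required field is $dV=-\mu_-^2V_v\,du$, and $V_v>0$. Reversing $v$ if necessary, it is thus enough to treat the case $\sigma=\mu^2$.

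{\it Step 2. A tilted corrugation.} Let $e_1,e_2$ be the unit vectors along $\partial_u,\partial_v$. Fix a small $c>0$ and put $\xi=u-cv$. Define $\phi\in(0,\pi/2)$ by $\tan\phi=c\sqrt{E/G}$, and let
$$\nu=\frac{\nabla\xi}{|\nabla\xi|}=\cos\phi\,e_1-\sin\phi\,e_2,\qquad \nu^\perp=\sin\phi\,e_1+\cos\phi\,e_2 .$$
The function $b=II_\alpha(\nu,\nu^\perp)=(k_1-k_2)\sin\phi\cos\phi$ has no zeros. For a function $a$ with the same support as $\mu$, consider
$$\alpha^\delta=\alpha+\delta^2\,a\,b\,|\nabla\xi|^{-2}\cos(\xi/\delta)\,N_\alpha .$$
Its fundamental forms are smooth functions of the point, of $\theta=\xi/\delta$ and of $\delta$. At $\delta=0$ they differ from those of $\alpha$ only in that $II(\nu,\nu)$ is decreased by $ab\cos\theta$. The entry $b$ is unchanged, so no umbilics appear for small $\delta$.

At $\delta=0$ the principal directions continuing $e_1$ and $e_2$ are $\nu+m\nu^\perp$ and $\nu-m^{-1}\nu^\perp$. The characteristic equation gives
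\begin{equation}\label{eq:m}
m-m^{-1}=\tan\phi-\cot\phi+a\cos\theta,\qquad m>0 .
\end{equation}
The positive root of $m-m^{-1}=z$ is a function of $z$ with positive second derivative. Hence the mean of $m$ over $\theta$ is $\tan\phi+\psi(a)$, where $\psi$ is even, $\psi(0)=0$, $\psi''>0$ and $\psi(a)\to\infty$ as $|a|\to\infty$. It follows that $a\mapsto\operatorname{sign}(a)\sqrt{\psi(a)}$ is a diffeomorphism of $\R$, depending smoothly on the point. We can therefore choose a smooth $a$ with
$$\psi(a)=\mu^2\sqrt{G/E}.$$
By \eqref{eq:m}, the mean of $m^{-1}$ is then $\cot\phi+\psi(a)$.

Both principal foliations of $\alpha^\delta$ are transversal to the lines $\xi=\text{const}$. Their leaves solve equations $dv/d\xi=H(p,\xi,v,\xi/\delta,\delta)$, with $H$ smooth and periodic in its fourth argument. At $\delta=0$, $H$ is affine in $m$, respectively in $m^{-1}$.

By the averaging theorem \cite{SVM}, the solutions converge as $\delta\to0$, uniformly on bounded intervals, to those of the equations with $H$ replaced by its mean at $\delta=0$. The same theorem applies to the variational equations, so all derivatives with respect to $p$ and to the initial value converge too. Extend the net by the coordinate net outside the square, and follow the leaves between two lines $\xi=\text{const}$ that miss the square. One finds that the holonomy maps between opposite sides converge in $C^\infty$ to those of the line fields spanned by
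$$\nu+\big(\tan\phi+\mu^2\sqrt{G/E}\big)\nu^\perp,\qquad \nu-\big(\cot\phi+\mu^2\sqrt{G/E}\big)\nu^\perp .$$
As $c\to0$, these line fields converge in $C^\infty$ to those spanned by $\partial_u+\mu^2\partial_v$ and $\partial_v$, that is, to $\NN'$.

A diagonal choice of $c$ and $\delta$ gives families $\alpha^n\to\alpha$ in $C^1$. They have no umbilics in the box and equal $\alpha$ off $\supp\mu$. Their two holonomy maps converge in $C^\infty$ to those of $\NN'$.

{\it Step 3. Exact realization.} Let $U_n$ be the first integral of $\LL_{2,\alpha^n}$ equal to $u$ on $v=0$. Let $V_n$ be the first integral of $\LL_{1,\alpha^n}$ equal to $v$ on $u=0$. For each $p$, the map $\Psi_n=(U_n,V_n)$ is a local diffeomorphism of the square which restricts to a homeomorphism of its boundary. Hence it is a diffeomorphism. Define $\Psi$ in the same way from $\NN'$. Then $\Psi_n^{-1}\circ\Psi$ carries $\NN'$ to $\NN_{\alpha^n}$.

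On a fixed collar of the boundary of the box, $\Psi_n$ is determined by the two holonomy maps. So $\Psi_n^{-1}\circ\Psi$ tends to the identity in $C^\infty$ on a thin open collar $\Omega$, whose closure misses $\supp\mu$. Cut it off inside $\Omega$ to obtain diffeomorphisms $\varphi_n$ equal to the identity near the boundary.

The families $\alpha^n\circ\varphi_n$ converge to $\alpha$ in $C^\infty$ on $\Omega$. Their net is $\NN'$ outside a fixed compact subset of $\Omega$, and in $\Omega$ the net $\NN'$ is the coordinate net. Proposition \ref{pr:small} gives $w_n\to0$ such that
$$\beta^n=\alpha^n\circ\varphi_n+w_n=(\alpha^n+w_n\circ\varphi_n^{-1})\circ\varphi_n$$
has net $\NN'$. The first factor on the right tends to $\alpha$ in $C^1$. The family $\varphi_n$ is isotopic to the identity relative to the boundary of the box, because the group of diffeomorphisms of the square fixed near its boundary is contractible \cite{Sm2}.
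\end{proof}

\subsection{Elimination of Umbilic Points}\label{ss:umb}

Given a line field $\ell$, let $(t,n)$ be a positive orthonormal frame with $t\in\ell$. Put
$$\tau=II(t,n),\qquad D=II(n,n)-II(t,t).$$
Up to a sign convention, $\tau$ is the geodesic torsion along $\ell$. If $\ell$ makes an angle $\phi$ with $\LL_{1,\alpha}$, then $(D,2\tau)=(k_2-k_1)(\cos2\phi,\sin2\phi)$. Denote by $\ell^+_\alpha$ the bisector $\phi=\pi/4$.

\begin{definition}
The family $\alpha$ is {\it adapted} to $\ell$ at a point if $D\ne0$ or $\tau>0$ there.
\end{definition}

This is an open condition. It says that the point is not umbilic and that $\ell$ is not orthogonal to $\ell_\alpha^+$. Where it holds, $\ell$ is carried to $\ell^+_\alpha$ by a unique rotation through an angle of absolute value less than $\pi/2$.

\begin{proposition}\label{pr:umb}
Let $A\subset P\times\M$ be closed, with relatively compact complement $O$. Let $\ell$ be a line field on $O$. Suppose that, outside a compact subset of $O$, the family $\alpha$ has no umbilics in $O$ and $\ell=\ell^+_\alpha$. Then there is a family $\gamma$, arbitrarily $C^1$-close to $\alpha$ and equal to it near $A$, which has no umbilics in $O$. Moreover $\ell^+_\gamma$ is homotopic to $\ell$ by a homotopy with compact support in $O$.
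\end{proposition}

\begin{proof}
Cover the compact subset by finitely many compact sets $C$, each interior to a product $Q\subset O$ of a closed ball of $P$ and a closed disc of $\M$. We treat them one at a time.

Suppose that $\ell=\ell^+_\alpha$ in $O$ near a closed set $A'$. At the start, $A'$ is the complement of an open set which contains the compact subset and is relatively compact in the interior of the union of the sets $C$; we choose the cover so that this is possible. Let $C'$ be a compact neighborhood of $C$ in the interior of $Q$. We shall modify $\alpha$ and deform $\ell$, away from $A'$, so that they become adapted on $C'$. A rotation of the line field, multiplied by a cutoff, then restores the hypothesis near $A'\cup C$. This will complete the induction.

{\it Step 1. Coordinates.} By the Poincar\'e--Bendixson theorem, no complete orbit of the unit field $t\in\ell$ lies in $Q$. Under this condition the equation $t\cdot w=h$ has a smooth solution on $Q$ for every smooth $h$ \cite[Theorem 6.4.1]{DH}. So there is a function $u$ with $t\cdot u=1$. Also, a $1$-form defining $\ell$ has a positive integrating factor on the discs, which gives a function $v$ with $\ker dv=\ell$. Choose its sign so that $(u,v)$ are positive local coordinates. Then $\partial_u=t$ and $\partial_v=Ft+Wn$.

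{\it Step 2. Making the torsion positive on average.} The compact set $C'\cap\{\tau\le0\}$ misses $A'$. Take $\chi$ equal to one on it and supported in $\operatorname{int}Q\setminus A'$. Fix $R>0$ such that $\tau+RW\chi^2/2>0$ on $C'$. For small $\eta$, much smaller $\eps$, and $\theta=u/\eps$, put
$$\alpha_1=\alpha+\eps^2\frac R\eta\,\chi\sin\theta\;N_\alpha,\qquad v_1=v+\eps\eta\chi\cos\theta,\qquad \ell_1=\ker dv_1 .$$
The field $\ell_1$ is close to $\ell$. It is spanned by the vector field $T$ with $du(T)=1$, and
$$T=\partial_u+\eta\chi\sin\theta\,\partial_v+O(\eps),\qquad II_{\alpha_1}=II_\alpha-\frac R\eta\,\chi\sin\theta\,du^2+O(\eps).$$
The first fundamental form changes by $O(\eps)$.

Up to $O(\eps)$, the frame $(t_1,n_1)$ of $\ell_1$ is $(t,n)$ turned through the angle $W\eta\chi\sin\theta+O(\eta^2)$. Hence $|T|\,du(t_1)=1$ and
$$du(n_1)=du(n)-W\eta\chi\sin\theta+O(\eta^2)+O(\eps).$$
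The torsion $\tau_1$ of $\alpha_1$ along $\ell_1$ therefore satisfies $|T|\tau_1=H+O(\eps)$, where $H$ is a smooth function of the point and of $\theta$, and
$$H=\tau-\frac R\eta\,\chi\sin\theta\,du(n)+RW\chi^2\sin^2\theta+O(\eta).$$
Off $\supp\chi$ we have $H=\tau$. Fix $\eta$ so small that the mean $\bar H$ of $H$ over $\theta$ is positive on $C'$. Define
$$b=-\eps\int_0^{u/\eps}(H-\bar H)\,d\theta .$$
Then $\supp b\subset\supp\chi$ and $b=O(\eps)$. The derivative $T\cdot b$ is bounded independently of $\eps$, and
\begin{equation}\label{eq:pos}
|T|\tau_1+T\cdot b=\bar H+O(\eps).
\end{equation}

{\it Step 3. Corrugating along the leaves.} Take a $C^1$-small function $a\ge0$, positive on $\supp\chi$ and compactly supported in $\operatorname{int}Q\setminus A'$. Next fix $\eps$ so small that $4|b|<a$ on $\supp\chi$ and the errors $O(\eps)$ above are negligible. With $\vartheta=v_1/\delta$, put
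$$\alpha_2=\alpha_1+\frac{\delta}{|\nabla v_1|}\Big(a\sin\vartheta+\frac b2\sin2\vartheta\Big)N_{\alpha_1},\qquad B=a\cos\vartheta+b\cos2\vartheta .$$
Up to $O(\delta)$, the new frame is the old one turned about $t_1$ through the angle $\arctan B$. The phase $\vartheta$ is constant on the leaves of $\ell_1$, so these errors remain $O(\delta)$ when differentiated along the leaves. Thus the functions $\tau_2$ and $D_2$ of $\alpha_2$ along $\ell_1$ are
$$|T|\tau_2=|T|\tau_1+\frac{T\cdot B}{1+B^2}+O(\delta),\qquad \delta D_2=\frac{|\nabla v_1|\,B_\vartheta}{(1+B^2)^{3/2}}+O(\delta),$$
where $|T|$ is still measured in the metric of $\alpha_1$.

We claim that at $\delta=0$, for every point of $C'$ and every $\vartheta$, either $B_\vartheta\neq0$ or the first expression is positive.

Where $a>0$, the function $B_\vartheta=-\sin\vartheta\,(a+4b\cos\vartheta)$ vanishes only for $\vartheta=0,\pi$. There $B=\pm a+b$. The first expression is then positive by \eqref{eq:pos}, since $T\cdot b$ is bounded and $a$ is $C^1$-small.

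Where $a=0$, we have $da=0$, and $b$ vanishes identically nearby. The first expression is then $\tau=\bar H>0$. This proves the claim.

By compactness, $\alpha_2$ is adapted to $\ell_1$ on $C'$ for small $\delta$. Finally $\|\alpha_2-\alpha\|_1$ is as small as desired when $a$, $\eps$ and $\delta$ are chosen successively small.
\end{proof}

\section{Globalization}\label{sec:global}

\begin{theorem}\label{th:open}
Let $\alpha$ be any family and $K$ a compact subset of $(P\times\M)\setminus\mathcal U_\alpha$. Let $\NN^n$ be nets which equal $\NN_\alpha$ outside $K$ and converge to it in $C^\infty$. Then for large $n$ there are families $\alpha^n$, equal to $\alpha$ outside any given neighborhood of $K$, such that
$$\alpha^n\to\alpha\ \text{ in }C^\infty,\qquad \mathcal U_{\alpha^n}=\mathcal U_\alpha,\qquad \NN_{\alpha^n}=\NN^n .$$
\end{theorem}

\begin{proof}
Take functions $\chi_1,\dots,\chi_l$, supported in the interiors of small boxes, whose sum is one on $K$. Describe the two line fields of $\NN^n$ by their slopes relative to $\NN_\alpha$. Let $\NN^{n,j}$ be the net obtained on multiplying these slopes by $\chi_1+\dots+\chi_j$.

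Suppose that $\NN^{n,j-1}$ is the principal net of families converging to $\alpha$. Near $\supp\chi_j$ choose box coordinates for $\NN^{n,j}$ which converge to box coordinates for $\NN_\alpha$. In these coordinates the families satisfy the hypotheses of Proposition \ref{pr:small}, because $\NN^{n,j}=\NN^{n,j-1}$ off $\supp\chi_j$. That proposition realizes $\NN^{n,j}$. The case $j=l$ is the theorem.
\end{proof}

\begin{theorem}\label{th:h}
Let $\alpha$ be a family, and let $A\subset P\times\M$ be closed, with relatively compact complement $O$. Let $\NN$ be a net on $O$. Suppose that, outside a compact subset of $O$, the family $\alpha$ has no umbilics in $O$ and $\NN_\alpha=\NN$. Then $\NN$ is attainable from $\alpha$.

In particular $\alpha$ can be deformed, with no change near $A$, into a family $\beta$ which has no umbilics in $O$ and satisfies $\NN_\beta=\NN$. If $\alpha$ consists of embeddings, the deformation can be made through embeddings.
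\end{theorem}

\begin{proof}
Write $\NN=(\LL_1,\LL_2)$, and let $\ell$ be $\LL_1$ turned through $\pi/4$ in the metric $I_\alpha$. Proposition \ref{pr:umb} gives a family $\gamma$ and a homotopy $\ell_s$ from $\ell$ to $\ell^+_\gamma$. Turning $\ell_s$ through $-\pi/4$ in the metric $(1-s)I_\alpha+sI_\gamma$ gives a homotopy from $\LL_1$ to $\LL_{1,\gamma}$. The lines transversal to a given line form an affine space. So this homotopy extends to a homotopy of nets $\NN^s$ from $\NN$ to $\NN_\gamma$, which is constant outside a compact set $K\subset O$.

Fix $s_0$ and cover $K$ by the interiors of finitely many boxes for $\NN^{s_0}$. All nets close to $\NN^{s_0}$ have boxes close to these. Hence, for $s$ and $s'$ near $s_0$, a partition of unity leads from $\NN^s$ to $\NN^{s'}$ in finitely many steps, each of which changes one line field inside one box. By compactness of $[0,1]$, finitely many such steps lead from $\NN_\gamma$ to $\NN$. Apply Proposition \ref{pr:large} to each of them.
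\end{proof}

\begin{remark}
Together these theorems compare the two bifurcation theories. Suppose that a property of families of nets can always be achieved by arbitrarily small perturbations supported away from the singular set. By Theorem \ref{th:open}, it holds for a $C^\infty$-dense set of families of immersions.

Conversely, let $A$ be a neighborhood of the umbilics of a family, for instance of one that crosses the strata $D^1_2$ and $D^1_{2,3}$ of \cite{GSG}. By Theorem \ref{th:h}, the separatrices, cycles and recurrences outside $A$ can be rearranged in every way that is possible for a net.
\end{remark}

\section{Implications for Configurations and their Bifurcations}\label{sec:impl}

\subsection{Prescribed Configurations}

Let $S\subset\M$ be finite. Let $\NN$ be a net on $P\times(\M\setminus S)$ which, near $P\times S$, is the principal net of a family $g$ of immersions of a neighborhood of $S$. Say that a family $\beta$ {\it realizes} $(\NN,g)$ if it has net $\NN$ off $S$ and, near each point of $S$, $\beta_p$ is $g_p$ followed by a proper rigid motion. The neighborhoods are required to be locally independent of $p$.

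\begin{theorem}\label{th:real}
Let $P_0\subset P$ be closed, possibly empty, with relatively compact complement. Every family $\alpha$ which realizes $(\NN,g)$ for $p$ near $P_0$ can be deformed, with no change for $p\in P_0$, into a family which realizes $(\NN,g)$ for all $p$. Families of embeddings can be so deformed through embeddings.
\end{theorem}

\begin{proof}
Let $z\in S$. By polar decomposition there is a unique proper rigid motion $R_p$ with the following properties. The maps $R_pg_p$ and $\alpha_p$ have the same value and the same oriented tangent plane at $z$, and their differentials there differ by a positive symmetric map of that plane.

The segment from $\alpha_p$ to $R_pg_p$ then consists of germs of embeddings, all with the same value at $z$. It is constant for $p$ near $P_0$. Apply the isotopy extension theorem, with parameters, to the image of a small disc around $z$. This deforms $\alpha_p$ into an immersion equal to $R_pg_p$ near $z$, and it keeps embeddings embedded. Now apply Theorem \ref{th:h} with $A=(P_0\times\M)\cup(P\times S)$.
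\end{proof}

Take $\NN$ and $g$ independent of $p$. The theorem then says that, at the level of smooth families, the immersions realizing $(\NN,g)$ have the same weak homotopy type as the space of all immersions. In this sense the Smale--Hirsch classification is unaffected by prescribing the lines of curvature. Taking $P$ to be a point gives the following.

\begin{corollary}
Every net on the torus is the principal net of an embedding in any given isotopy class. The same is true, off the zeros, for the horizontal and vertical foliations of any nonzero holomorphic quadratic differential on a closed Riemann surface.
\end{corollary}

\begin{proof}
In the first case $S$ is empty. In the second, the differential is $z^kdz^2$ near a zero. This is a real multiple of the Hopf differential of a minimal surface with Gauss map $z^{k+1}$, whose lines of curvature are therefore the two foliations. A reflection of $\R^3$ corrects their order if necessary.
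\end{proof}

Thus every irreducible interval exchange occurs as a return map of the lines of curvature of a closed embedded surface. This includes the minimal ones that are not uniquely ergodic.

\subsection{An Eversion without Bifurcations}

\begin{corollary}
Let $\alpha_0$ parametrize a closed convex surface of positive curvature with finitely many umbilics, for instance an ellipsoid with three different axes. Let its normal point outwards. There is a regular homotopy from $\alpha_0$ to an embedded convex surface whose normal points inwards, along which the principal configuration on the sphere does not change.
\end{corollary}

\begin{proof}
Let $d$ exceed all the principal radii and put $\alpha_1=\alpha_0-dN_{\alpha_0}$. This is an embedded convex surface with normal $N_{\alpha_0}$, which now points inwards. It has the same principal configuration as $\alpha_0$. By Smale's theorem \cite{Sm1} it is regularly homotopic to $\alpha_0$. In view of Theorem \ref{th:real}, it suffices to join the germs of $\alpha_0$ and $\alpha_1$ at each umbilic $z$ by germs of immersions with the same principal net.

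We use Lie sphere geometry \cite{Ce}. The group $\mathcal G=SO_0(4,2)/\{\pm1\}$ contains the parallel displacements. It acts on Legendre lifts of surfaces and preserves their lines of curvature and umbilics. Let $\Sigma$ be the curvature sphere of $\alpha_0$ at $z$. The transform of the germ by $h\in\mathcal G$ projects to a germ of immersion into $\mathbb S^3$ exactly when $h\Sigma$ is not a point sphere.

The action of $\mathcal G$ on the quadric $(\mathbb S^3\times\mathbb S^1)/\{\pm1\}$ of oriented spheres is transitive. Its stabilizers retract onto $SO(3)$, so they are connected. The complement of the point spheres in the quadric is also connected. Hence the set of $h$ for which $h\Sigma$ is not a point is connected.

This set contains the identity and the displacement by $-d$. Join them in it by a path, in general position so that the image of $z$ avoids the point at infinity. The order of the two line fields is preserved by continuity.
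\end{proof}

\subsection{Unstable Arcs}

Two arcs of immersions $\alpha_\lambda,\beta_\lambda$, $\lambda\in[1,2]$, are {\it equivalent} if, after a homeomorphic change of parameter, a continuous family of homeomorphisms of $\M$ carries the principal configurations of one to those of the other.

\begin{corollary}
There is a nonempty $C^\infty$-open set of arcs of embedded umbilic-free tori in which every nonempty open subset meets uncountably many equivalence classes. In particular, structurally stable arcs are not dense.
\end{corollary}

\begin{proof}
By Theorem \ref{th:real}, some arc of embeddings of $\R^2/\mathbb Z^2$ has the principal net $dv=\lambda\,du$, $du=-\lambda\,dv$. Let $\beta$ be close to this arc. The return maps of its two foliations to the circles $u=0$ and $v=0$ are close to the rotations by $\lambda$ and $-\lambda$.

Their rotation numbers $\rho_1(\lambda)$ and $\rho_2(\lambda)$ are therefore monotone and take each irrational value at most once. For a family of circle diffeomorphisms close enough to the family of rotations, the parameters with irrational rotation number have relative measure close to one \cite{He}. So we may assume that each $\rho_i$ is irrational on a set of measure greater than $3/4$.

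Extend $\beta$ to a slightly larger interval. By Theorem \ref{th:open}, for small $\eps$ there are arcs $\beta^\eps$, tending to $\beta$, whose net is $(\LL_{1,\beta_\lambda},\LL_{2,\beta_{\lambda+\eps}})$. Let $C_\eps$ be the set of pairs $(\rho_1(\lambda),\rho_2(\lambda+\eps))$, $\lambda\in[1,2]$, with both entries irrational. These sets are nonempty and pairwise disjoint.

An equivalence from $\beta^\eps$ to $\beta^{\eps'}$ induces one element of $GL(2,\mathbb Z)$ on homology, and this element carries the asymptotic directions of one arc to those of the other. Together with $C_\eps$ it determines $C_{\eps'}$, and hence $\eps'$. So each class contains only countably many of the arcs $\beta^\eps$.
\end{proof}

\section{Concluding Remark}

In the smooth category, whatever distinguishes principal configurations and their bifurcations from those of arbitrary nets is located at the umbilic points. Local studies such as \cite{GSG} therefore contain all the geometric input of the theory. The germs at the umbilics have been taken here as data, and no attempt has been made to decide which singular germs of nets are principal. The deformations of Theorem \ref{th:h} do not preserve convexity, and neither main theorem is claimed for analytic or algebraic surfaces.

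\begin{thebibliography}{99}

\bibitem{AU} N. Ando and M. Umehara, {\it A simple construction of smooth counterexamples to the Loewner and Carath\'eodory conjectures}, arXiv:2610.34036.

\bibitem{Ce} T. E. Cecil, {\it Lie Sphere Geometry}, 2nd ed., Springer, 2008.

\bibitem{DH} J. J. Duistermaat and L. H\"ormander, {\it Fourier integral operators II}, Acta Math. 128 (1972), 183--269.

\bibitem{GMS} R. Garcia, L. F. Mello and J. Sotomayor, {\it Surfaces around closed principal curvature lines, an inverse problem}, arXiv:1003.4242.

\bibitem{GaS} R. Garcia and J. Sotomayor, {\it Tori embedded in $\R^3$ with dense principal lines}, arXiv:0811.0199.

\bibitem{GK} M. Ghomi and M. Kossowski, {\it $h$-principles for hypersurfaces with prescribed principal curvatures and directions}, Trans. Amer. Math. Soc. 358 (2006), 4379--4393.

\bibitem{Gr} M. Gromov, {\it Partial Differential Relations}, Springer, 1986.

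\bibitem{GS1} C. Guti\'errez and J. Sotomayor, {\it Structurally stable configurations of lines of principal curvature}, Ast\'erisque 98--99 (1982).

\bibitem{GS2} C. Guti\'errez and J. Sotomayor, {\it An approximation theorem for immersions with stable configurations of lines of principal curvature}, Lecture Notes in Math. 1007 (1983), 332--368.

\bibitem{GSG} C. Guti\'errez, J. Sotomayor and R. Garcia, {\it Bifurcations of umbilic points and related principal cycles}, arXiv:math/0311432.

\bibitem{He} M. R. Herman, {\it Mesure de Lebesgue et nombre de rotation}, Lecture Notes in Math. 597 (1977), 271--293.

\bibitem{Ka} A. K\"all\'en, {\it Isometric embedding of a smooth compact manifold with a metric of low regularity}, Ark. Mat. 16 (1978), 29--50.

\bibitem{Na} J. Nash, {\it $C^1$ isometric imbeddings}, Ann. of Math. 60 (1954), 383--396.

\bibitem{OA} OpenAI, {\it Smooth isometric immersions of closed surfaces into Euclidean four-space}, preprint, September 2026, github.com/openai/math.

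\bibitem{SVM} J. A. Sanders, F. Verhulst and J. Murdock, {\it Averaging Methods in Nonlinear Dynamical Systems}, 2nd ed., Springer, 2007.

\bibitem{Sm1} S. Smale, {\it A classification of immersions of the two-sphere}, Trans. Amer. Math. Soc. 90 (1959), 281--290.

\bibitem{Sm2} S. Smale, {\it Diffeomorphisms of the $2$-sphere}, Proc. Amer. Math. Soc. 10 (1959), 621--626.

\bibitem{So} J. Sotomayor, {\it Generic one-parameter families of vector fields on two-dimensional manifolds}, Publ. Math. IH\'ES 43 (1974), 5--46.

\bibitem{SG} J. Sotomayor and R. Garcia, {\it Lines of curvature on surfaces, historical comments and recent developments}, S\~ao Paulo J. Math. Sci. 2 (2008), 99--143.

\end{thebibliography}

\end{document}
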